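\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\AA{\mathbb A}\def\CC{\mathbb C}\def\GG{\mathbb G}\def\LL{\mathbb L}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\Oc{\mathcal O}\def\Ac{\mathcal A}\def\Sf{\mathfrak S}
\def\af{\mathfrak a}\def\bfr{\mathfrak b}\def\pf{\mathfrak p}
\def\ab{\mathrm{ab}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\la}[1]{\langle #1\rangle}

\title[The annihilator of the affine line]{The annihilator of the affine line is not generated\\ by $\LL$-equivalent pairs}
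\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov and Shinder asked whether the ideal of the Grothendieck ring of varieties which is killed by inverting the class $\LL$ of the affine line is generated by differences of $\LL$-equivalent smooth projective varieties. We show that the answer is negative over every field of characteristic zero, even if finitely many further generators are allowed. We also determine which functions of the basic birational invariants survive the inversion of $\LL$. A function of the Hodge numbers $h^{0,1},\dots,h^{0,m}$ survives exactly when it is affine. A function of the fundamental group survives exactly when it is, up to a constant, an additive function of the first homology group.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Larsen and Lunts \cite{LL}, in characteristic zero the quotient of the Grothendieck ring of varieties $K$ by the class $\LL$ of the affine line is freely generated by the stable birational classes of smooth projective varieties. A relation in $K$ therefore forces some of the varieties involved to be stably birational. Many geometric constructions give a relation only after multiplication by a power of $\LL$, and Borisov \cite{Bor} showed that this power cannot always be cancelled. What is lost is measured by the ideal
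\[
I:=\ker\big(K\longrightarrow K[\LL^{-1}]\big).
\]
Two smooth projective varieties $X$ and $Y$ are called $\LL$-equivalent if $[X]-[Y]\in I$. Nontrivial pairs are known among Calabi--Yau threefolds \cite{Bor,IMOU} and $K3$ surfaces \cite{HL,KS}. Let $J\subset I$ be the ideal generated by all such differences. Kuznetsov and Shinder asked whether $J=I$ \cite[Question 1.7]{KS}, with a view to the approach of Galkin and Shinder \cite{GS} to the irrationality of cubic hypersurfaces. Here varieties are connected: otherwise every element of $K$ would be a difference of smooth projective ones.

In this paper we answer the question in the negative. The smallest part of the argument is the following example. Let $E$ be an elliptic curve, and let $T_2$ and $T_3$ be the $K3$ surfaces which resolve the quotients of $E\times E$ by $(a,b)\mapsto(-a,-b)$ and by $(a,b)\mapsto(b,-a-b)$. We construct a class $\alpha$ with
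\begin{equation}\label{eq:example}
\LL\alpha=0,\qquad \alpha\equiv\big([E]^2-2[E]-[T_2]+2\big)\big([E]^2-2[E]-[T_3]+2\big)\pmod{\LL}.
\end{equation}
The motivic measure $[X]\mapsto x^{h^{0,1}(X)}$ vanishes on $J$ and sends $\alpha$ to $(x-1)^4$, so $\alpha\notin J$.

The closest earlier work is a recent preprint of Ganz \cite{Ganz}, for which we follow the account of Becerra and Lupercio \cite[Section 2]{BL}. Ganz turns an isomorphism of integral permutation modules into an isomorphism of twisted tori, and this gives classes annihilated by $\LL$. Those two papers use them to find nilpotent and torsion elements of $K$. Our classes come from the same idea. We combine it with the invariant of birational maps of Lin and Shinder \cite{LS}, so that modulo $\LL$ only smooth projective models of finite quotients appear. Our contribution is the analysis of these classes: we compute, with rational coefficients, the whole image of $I$ under the measures given by holomorphic forms and by the fundamental group.

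We say that a $\QQ$-valued invariant $f$ of smooth projective varieties \emph{extends to $K[\LL^{-1}]$} if some additive map $K[\LL^{-1}]\to\QQ$ sends each $[X]$ to $f(X)$. We prove the following.

\begin{theorem}[Theorem \ref{thm:body}]\label{thm:intro}
Let $k$ be a field of characteristic zero and $K=K_0(\Var_k)$.
\begin{enumerate}
\item For any finite, possibly empty, list $\beta_1,\dots,\beta_n\in I$, the annihilator of $\LL$ is not contained in the radical of $J+(\LL,\beta_1,\dots,\beta_n)$. In particular $J\neq I$, and the ideal $I/J$ is not finitely generated.
\item For $k$ algebraically closed, an invariant which depends only on $h^{0,1}(X),\dots,h^{0,m}(X)$ extends to $K[\LL^{-1}]$ if and only if it equals $a_0+\sum_{s=1}^m a_sh^{0,s}(X)$ for some $a_s\in\QQ$.
\item For $k=\CC$, an invariant which depends only on $\pi_1(X)$ extends to $K[\LL^{-1}]$ if and only if it equals $a+\lambda(H_1(X,\ZZ))$, where $a\in\QQ$ and $\lambda$ is additive under direct sums.
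\end{enumerate}
\end{theorem}

In Section \ref{sec:cremona} we realize the class \eqref{eq:example} by a Cremona transformation and compare it with a conjecture of Lin and Shinder.

\subsection*{Notations and conventions}
The field $k$ has characteristic zero, and varieties are integral. We write $\Ann(\LL)\subset I$ for the annihilator of $\LL$. If $M$ is a monoid, $\la\gamma\in\QQ[M]$ is the basis element attached to $\gamma\in M$. We use the following results.
\begin{enumerate}
\item[(F1)] A birational map of smooth projective varieties is a composition of blow-ups of smooth projective varieties along smooth connected centres, and of their inverses \cite{AKMW}. Hence stably birational smooth projective varieties have the same class modulo $\LL$. For any variety $D$ we denote by $\{D\}\in K/(\LL)$ the class of a smooth projective model.
\item[(F2)] The group $K$ is generated by the smooth projective varieties, with the relations $[\Bl_ZX]-[F]=[X]-[Z]$, where $Z\subset X$ is smooth and $F$ is the exceptional divisor \cite{Bit}. Hence every stable birational invariant with values in an abelian group defines an additive map on $K/(\LL)$.
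\item[(F3)] Let a finite group $H$ act on a smooth projective variety $U$, and let $X$ be a smooth projective model of $U/H$. Quotient singularities are rational \cite[Proposition 5.15]{KM}, so $H^s(X,\Oc_X)\simeq H^s(U,\Oc_U)^H$. For $k=\CC$ one also has $\pi_1(X)\simeq\pi_1(U/H)$ \cite[Theorem 7.8]{Kol}.
\end{enumerate}
Since $\QQ$ is divisible, an additive map $K\to\QQ$ extends to $K[\LL^{-1}]$ exactly when it vanishes on $I$.

\section{Classes annihilated by the affine line}

\subsection{Exceptional divisors of birational maps}
Let $\phi:W_1\dashrightarrow W_2$ be a birational map of smooth varieties, not necessarily complete, and use it to identify the function fields. The prime divisors of $W_i$ give a set $\Delta_i$ of discrete valuations of this field, and $\Delta_1$, $\Delta_2$ differ by finitely many elements. We set
\[
c(\phi):=\sum_{D\in\Delta_2\setminus\Delta_1}\{D\}-\sum_{D\in\Delta_1\setminus\Delta_2}\{D\}\ \in K/(\LL).
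\]
This is the stable birational form of the invariant of \cite{LS}. It vanishes on isomorphisms, and the definition gives $c(\psi\circ\phi)=c(\psi)+c(\phi)$. Its link with the annihilator of $\LL$ is also due to Lin and Shinder. We recall the proof.

\begin{lemma}\label{lem:selfmap}
For every birational self-map $\phi$ of a smooth variety $W$ there is $\alpha\in\Ann(\LL)$ whose image in $K/(\LL)$ is $c(\phi)$.
\end{lemma}

\begin{proof}
By additivity $c(\phi)$ is unchanged if we conjugate $\phi$ by a birational map, so we may assume that $W$ is projective. If $\sigma:W''\to W'$ is the blow-up of a smooth connected centre $Z$ of codimension $e\geq2$, then
\[
[W'']-[W']=\LL\,[Z][\PP^{e-2}],\qquad c(\sigma^{-1})=\{Z\}\equiv[Z][\PP^{e-2}]\pmod\LL.
\]
Factor $\phi$ by (F1), and let $\alpha$ be the signed sum of the classes $[Z][\PP^{e-2}]$ over all the steps. Then $\alpha\equiv c(\phi)$ and $\LL\alpha=[W]-[W]=0$.
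\end{proof}

\subsection{Integral relations and their properties}

\begin{definition}
An \emph{integral relation} of a finite group $G$ is a virtual $G$-set $\sum_Hn_H[G/H]$ which can be written as $[S_+]-[S_-]$, where $S_\pm$ are finite $G$-sets with $\ZZ[S_+]\simeq\ZZ[S_-]$ as $\ZZ[G]$-modules.
\end{definition}

For a prime $p$ let $V_p=(\ZZ/p)^2$. Let $\Sf_3$ be the symmetric group, with subgroups $C_2$ and $C_3$ of order two and three. Consider the classical Brauer relations
\begin{align*}
r_p&:=[V_p/1]-\sum_\ell\,[V_p/\ell]+p\,[V_p/V_p],\\
r'&:=[\Sf_3/1]-2[\Sf_3/C_2]-[\Sf_3/C_3]+2[\Sf_3/\Sf_3],
\end{align*}
where $\ell$ runs over the $p+1$ subgroups of order $p$. By Lemma \ref{lem:integral} in the appendix, the external products
\[
r_2\times r'\quad\text{and}\quad r_5\times r_7
\]
are integral relations of $V_2\times\Sf_3$ and of $V_5\times V_7$. These groups have the coprime orders $24$ and $1225$, and in both relations the free orbit has coefficient one. Computing on each factor separately, we find that the coefficients of $r_2\times r'$ satisfy
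\begin{equation}\label{eq:moments}
\sum_Hn_H=0,\qquad\sum_H\frac{n_H}{|H|}=0,\qquad\sum_H\frac{n_H}{|H|^2}=\frac38\cdot\frac49=\frac16.
\end{equation}

\subsection{The main construction}
The next statement is a birational version of the relation of Ganz, see \cite[Proposition 2.3]{BL}.

\begin{proposition}\label{prop:construction}
Let $\sum_Hn_H[G/H]$ be an integral relation, and let $G$ act faithfully on a projective variety $U$. Then there is $\alpha\in\Ann(\LL)$ whose image in $K/(\LL)$ is $\sum_Hn_H\{U/H\}$.
\end{proposition}

\begin{proof}
Replace $U$ by a smooth, affine, invariant open subset on which $G$ acts freely. Write the relation as $[S_+]-[S_-]$, let $G$ permute the coordinates of $\AA^{S_\pm}$, and set
\[
W_\pm:=(U\times\AA^{S_\pm})/G,\qquad W^\circ_\pm:=(U\times\GG_m^{S_\pm})/G\subset W_\pm.
\]
By descent, $W_+$ and $W_-$ are vector bundles of the same rank over $U/G$. After shrinking $U$ both are trivial, so $W_+\simeq W_-$. The character lattice of $\GG_m^{S_\pm}$ is $\ZZ[S_\pm]$, so the two tori are equivariantly isomorphic and $W^\circ_-\simeq W^\circ_+$. We obtain a birational self-map of $W_-$ as the composition
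\[
\phi:\quad W_-\supset W_-^\circ\simeq W_+^\circ\subset W_+\simeq W_-.
\]
The complement of $W_\pm^\circ$ in $W_\pm$ has one irreducible component for each $G$-orbit in $S_\pm$. If $s\in S_\pm$ has stabilizer $H$, the component of its orbit is a divisor birational to $(U\times\AA^{S_\pm\setminus\{s\}})/H$. This is a vector bundle over $U/H$, so its class is $\{U/H\}$. By additivity $c(\phi)=\sum_Hn_H\{U/H\}$, and Lemma \ref{lem:selfmap} applies.
\end{proof}

\subsection{An explicit class}\label{subsec:example}
Let $E$ be an elliptic curve. The group $V_2$ acts on $E^2$ by changing the signs of the coordinates. Its three subgroups of order two give the quotients $E\times\PP^1$, $\PP^1\times E$ and a surface birational to $T_2$, while $E^2/V_2=\PP^1\times\PP^1$.

The group $\Sf_3$ permutes the coordinates of $B=\{z_1+z_2+z_3=0\}\subset E^3$, which is isomorphic to $E^2$. Here $B/C_2\simeq\Sym^2E$ is a $\PP^1$-bundle over $E$, the surface $B/C_3$ is birational to $T_3$, and $B/\Sf_3\simeq\PP^2$ is a complete linear system of degree three on $E$.

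Proposition \ref{prop:construction} for $r_2\times r'$ and $U=E^2\times B$ now gives the class \eqref{eq:example}.

\section{Hodge numbers, $\LL$-equivalence and fundamental groups}

\subsection{Functions of the Hodge numbers}
Fix $m\geq1$, and let $\Gamma$ be the multiplicative group of the elements of $\ZZ[u]/(u^{m+1})$ with constant term one. It is free abelian with basis $1+u^s$ for $1\leq s\leq m$. Thus
\[
\QQ[\Gamma]=\QQ[x_1^{\pm1},\dots,x_m^{\pm1}],\qquad x_s:=\la{1+u^s}.
\]
A smooth projective variety $X$ has $d(X)=h^0(X,\Oc_X)$ geometric components. They are conjugate, so they have the same polynomial $h(X):=\sum_{s\leq m}h^{0,s}u^s\in\Gamma$. Base change to $\bar k$, (F2) and the K\"unneth formula give a ring homomorphism
\[
\mu:K\longrightarrow\QQ[\Gamma],\qquad[X]\longmapsto d(X)\la{h(X)},\qquad\mu(\LL)=0.
\]
This is a truncation of the measure used in \cite{LL}. Let $R\subset\QQ[\Gamma]$ be the $\QQ$-span of $\mu(K)$, and let $\af$ be the $\QQ$-span of $\mu(\Ann(\LL))$. Then $R$ is a subring and $\af$ is an ideal of $R$. We will compare $\af$ with the kernel of the ring homomorphism
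\[
\epsilon:\QQ[\Gamma]\longrightarrow\QQ[u]/(u^{m+1}),\qquad\la\gamma\longmapsto\gamma.
\]

\begin{lemma}\label{lem:upper}
One has $\epsilon\mu(I)=0$ and $\mu(J)=0$.
\end{lemma}

\begin{proof}
The Hodge polynomial $[X]\mapsto\sum h^q(X,\Omega^p_X)v^pu^q$ is a ring homomorphism from $K$ to the domain $\ZZ[u,v]$, and it sends $\LL$ to $uv$. It therefore vanishes on $I$. Setting $v=0$ and truncating gives $\epsilon\mu$, which proves the first claim.

If $X$ and $Y$ are $\LL$-equivalent, it follows that $d(X)h(X)=d(Y)h(Y)$. The constant terms give $d(X)=d(Y)$, hence $h(X)=h(Y)$ and $\mu([X])=\mu([Y])$.
\end{proof}

Let $Y_s$ be a double cover of $\PP^s$ branched along a smooth hypersurface of degree $2s+2$, and let $\iota$ be the covering involution. The cohomology of $\Oc_{Y_s}$ is one-dimensional in degrees $0$ and $s$ and vanishes otherwise, and $\iota$ acts by $-1$ in degree $s$. In particular $x_s=\mu([Y_s])\in R$.

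For the rest of this subsection $G=V_2\times\Sf_3$, and the $n_H$ are the coefficients of $r_2\times r'$.

\begin{lemma}\label{lem:nilpotent}
The elements $x_1-1,\dots,x_m-1$ are nilpotent in $R/\af$.
\end{lemma}

\begin{proof}
Let $\pf\supset\af$ be a prime ideal of $R$. We prove $x_s\equiv1\pmod\pf$ by descending induction on $s$, so we assume $x_t\equiv1$ for $s<t\leq m$.

Suppose that $h(X)\equiv1+au^s\pmod{u^{s+1}}$. Then $h(X)=(1+u^s)^a\prod_{t>s}(1+u^t)^{e_t}$ for some integers $e_t$. Moving the factors with $e_t<0$ to the left gives an identity in $R$, and the inductive hypothesis yields $\la{h(X)}\equiv x_s^a\pmod\pf$.

Now let $G$ act faithfully on a smooth, projective, geometrically connected variety $U$ with $H^t(U,\Oc_U)=0$ for $0<t<s$. By Proposition \ref{prop:construction} and (F3),
\begin{equation}\label{eq:leading}
\sum_Hn_H\,x_s^{\dim H^s(U,\Oc_U)^H}\in\pf.
\end{equation}
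Take $U=Y_s^2\times Y_s^3$. Let the two generators of $V_2$ act by $\iota$ on the first and on the second factor, and let $\Sf_3$ permute the last three factors. The expression \eqref{eq:leading} is
\[
(x_s^2-2x_s-1+2)(x_s^3-2x_s^2-x_s+2x_s)=x_s(x_s-1)^4.
\]
Next modify the action by composing each odd permutation with $(\iota,\iota,\iota)$. This twists $H^s(Y_s^3,\Oc)$ by the sign character, and the expression becomes
\[
(x_s^2-2x_s-1+2)(x_s^3-2x_s-x_s+2)=(x_s+2)(x_s-1)^4.
\]
The difference is $2(x_s-1)^4$, so $x_s-1\in\pf$.
\end{proof}

\begin{proposition}\label{prop:hodge}
One has $\af=R\cap\ker\epsilon$. This is also the $\QQ$-span of $\mu(I)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:upper}, it suffices to show that every linear form $f:R/\af\to\QQ$ vanishes on $R\cap\ker\epsilon$.

The ring $\QQ[\Gamma]$ is obtained from $R$ by inverting $x_1,\dots,x_m$. By Lemma \ref{lem:nilpotent} these elements are already invertible in $R/\af$, so $R/\af=\QQ[\Gamma]/\af\QQ[\Gamma]$. Thus $f$ is a function on all of $\Gamma$. Expanding each $x_s^{e_s}$ in powers of the nilpotent element $x_s-1$, we see that $f\big(\prod_s(1+u^s)^{e_s}\big)$ is a polynomial in $e_1,\dots,e_m$. These exponents are related to the coefficients of $u,\dots,u^m$ by a unitriangular polynomial change of variables. Hence $f$ is the restriction of a polynomial function, still denoted by $f$, on the affine space
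\[
\Gamma_\QQ:=1+u\,\QQ[u]/(u^{m+1}).
\]
We will prove that $f$ is affine.

Let $C$ be the $\QQ$-span of the permutation characters of $G$. It is a ring of class functions, and by Artin's induction theorem it contains every rational-valued character. For $\theta\in1+u\,C[u]/(u^{m+1})$ and $H\subset G$ set
\[
\theta^H:=\frac1{|H|}\sum_{g\in H}\theta(g)\in\Gamma_\QQ.
\]

\textbf{Claim.} For every such $\theta$ one has $\sum_Hn_Hf(\theta^H)=0$.

Choose $G$-sets $S_i$ whose characters $\chi_i$ form a basis of $C$. Let $\theta_{s,i}$ be the truncated graded character of $H^\bullet(Y_s^{S_i},\Oc)$, where $G$ permutes the factors. The K\"unneth basis is permuted up to signs, so the coefficients of $\theta_{s,i}$ lie in $C$. Moreover $\theta_{s,i}\equiv1+\chi_iu^s\pmod{u^{s+1}}$. Solving for one degree at a time, we can write any $\theta$ as
\[
\theta(e)=\prod_{s,i}\theta_{s,i}^{\,e_{s,i}},\qquad e_{s,i}\in\QQ,
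\]
where rational powers are defined by the binomial series. The sum $\sum_Hn_Hf(\theta(e)^H)$ is a polynomial in $e$.

If all the $e_{s,i}$ are nonnegative integers, $\theta(e)$ is the truncated graded character of $H^\bullet(U,\Oc_U)$ for
\[
U=\PP(k[G])\times\prod_{s,i}\big(Y_s^{S_i}\big)^{e_{s,i}}.
\]
The first factor makes the action faithful. By (F3), a smooth projective model $X_H$ of $U/H$ has $d(X_H)=1$ and $h(X_H)=\theta(e)^H$. Proposition \ref{prop:construction} gives $\sum_Hn_H\la{\theta(e)^H}\in\af$. Our polynomial therefore vanishes at all nonnegative integer points, so it is zero. This proves the claim.

The indicator function $\delta$ of the identity of $G$ lies in $C$. Apply the claim to $\theta=w+t\,v\,\delta$, with $w\in\Gamma_\QQ$, $v\in u\,\QQ[u]/(u^{m+1})$ and $t\in\QQ$. We get
\[
\sum_Hn_H\,f\Big(w+\frac{t}{|H|}\,v\Big)=0.
\]
Differentiating twice at $t=0$ and using \eqref{eq:moments}, we find $\frac16\,\partial_v^2f(w)=0$. Since $v$ and $w$ are arbitrary, $f$ is affine. An affine function on $\Gamma_\QQ$ is the restriction of a linear form on $\QQ[u]/(u^{m+1})$, so $f$ factors through $\epsilon$.
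\end{proof}

\subsection{$\LL$-equivalent pairs do not generate}

\begin{proposition}\label{prop:notgenerated}
For any $n\geq0$ and $\beta_1,\dots,\beta_n\in I$, the radical of $J+(\LL,\beta_1,\dots,\beta_n)$ does not contain $\Ann(\LL)$.
\end{proposition}

\begin{proof}
Take $m=n+1$, and let $\mathfrak c\subset\QQ[\Gamma]$ be the ideal generated by $\mu(\beta_1),\dots,\mu(\beta_n)$. By Lemma \ref{lem:upper} it lies in $\ker\epsilon$, hence in the maximal ideal $\mathfrak m=(x_1-1,\dots,x_m-1)$.

Suppose that the statement fails. Since $\mu$ kills $J$ and $\LL$, the radical of $\mathfrak c$ contains $\af$. By Lemma \ref{lem:nilpotent} this radical equals $\mathfrak m$. But $\mathfrak m$ has height $n+1$ and $\mathfrak c$ has $n$ generators, which contradicts Krull's height theorem.
\end{proof}

\begin{remark}
A positive answer to the question would have given a substitute for the Larsen--Lunts theorem: the distinct classes of smooth projective varieties would form a basis of $K/(I+(\LL))$. This weaker property fails too. In that ring \eqref{eq:example} writes $[E^4]$ as an integral combination of varieties with $h^{0,1}\leq3$, and by Lemma \ref{lem:upper} none of them has the same class as $E^4$.
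\end{remark}

\subsection{Functions of the fundamental group}
In this subsection $k=\CC$. Let $\Pi$ be the monoid of isomorphism classes of fundamental groups of smooth projective varieties, under direct product. It contains every finite group \cite{Ser}. By (F2) we have a ring homomorphism
\[
\nu:K\longrightarrow\QQ[\Pi],\qquad[X]\longmapsto\la{\pi_1(X)},\qquad \nu(\LL)=0.
\]
The $\QQ$-span $\bfr$ of $\nu(\Ann(\LL))$ is an ideal of $\QQ[\Pi]$. Let $\Ac$ be the $\QQ$-vector space generated by the finitely generated abelian groups, with relations $[A\oplus A']=[A]+[A']$. The classes of $\ZZ$ and of the nontrivial cyclic groups of prime power order form a basis of $\Ac$. The role of $\epsilon$ is now played by the linear map
\[
\epsilon':\QQ[\Pi]\longrightarrow\QQ\oplus\Ac,\qquad\la\pi\longmapsto(1,[\pi^\ab]).
\]
We first need the fundamental groups of some quotients.

\begin{lemma}\label{lem:pi1}
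Let $X$ be a smooth projective variety with fundamental group $\pi$ and universal cover $\widetilde X$. Let $S$ be a finite set with an action of a finite group $G$, and let $H\subset G$.
\begin{enumerate}
\item If $H$ has $a$ fixed points and $b$ further orbits on $S$, then $\pi_1(X^S/H)\simeq\pi^a\times(\pi^\ab)^b$.
\item Suppose that $\pi=A$ is finite and abelian. Let $M$ be the kernel of the map $A^S\to A^{S/G}$ which sums over the orbits, and let $U=\widetilde X^S/M$. Then $U$ is a smooth projective $G$-variety and $\pi_1(U/H)\simeq A^{|S/H|-|S/G|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a group acts properly discontinuously on a simply connected manifold, the fundamental group of the orbit space is its quotient by the subgroup generated by the elements with a fixed point \cite{Arm}. Consider the action of $\pi^S\rtimes H$ on $\widetilde X^S$. Since $\pi$ acts freely on $\widetilde X$, an element $(g,h)$ has a fixed point exactly when the ordered product of the components of $g$ along every cycle of $h$ is trivial. This means that $(g,h)$ is conjugate to $(1,h)$ under $\pi^S$.

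It follows that $\pi_1(X^S/H)$ is the quotient of $\pi^S$ obtained by identifying the factors indexed by the same $H$-orbit. Distinct factors commute, so each orbit with more than one point contributes $\pi^\ab$. This proves (1).

In (2), the finite group $M$ acts freely on the projective variety $\widetilde X^S$ and is normalized by $G$. We have $U/H=\widetilde X^S/(M\rtimes H)$. The elements with a fixed point are the pairs $(g-hg,h)$ with $g\in A^S$ and $h\in H$. They generate $N\rtimes H$, where $N=\ker(A^S\to A^{S/H})$. Hence $\pi_1(U/H)\simeq M/N\simeq\ker(A^{S/H}\to A^{S/G})$.
\end{proof}

\begin{proposition}\label{prop:pi1}
One has $\bfr=\ker\epsilon'$. This is also the $\QQ$-span of $\nu(I)$.
\end{proposition}

\begin{proof}
The blow-up and projective bundle formulas hold for integral homology. By (F2), as in \cite{Eke}, the rule $[X]\mapsto\sum_i[H_i(X,\ZZ)]t^i$ defines an additive map $K\to\Ac[t]$. It turns multiplication by $\LL$ into multiplication by $t^2$, so it vanishes on $I$. The coefficients of $1$ and $t$ show that $\epsilon'\nu(I)=0$. It remains to prove $\ker\epsilon'\subset\bfr$. All the identities below are in $\QQ[\Pi]/\bfr$, and we use (F3) without further mention.

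We first show that $\la A-1$ is nilpotent for every abelian $A\in\Pi$. First Betti numbers are even, so $A$ is a product of copies of $\ZZ^2$ and a finite group. It suffices to treat these two cases. As $K3$ surfaces are simply connected, \eqref{eq:example} gives $(\la{\ZZ^2}-1)^4=0$. For $A$ finite, choose $X$ of positive dimension with $\pi_1(X)=A$. Let $G=V_2\times\Sf_3$ act on the union $S$ of two pairs and a triple: each generator of $V_2$ swaps one pair, and $\Sf_3$ permutes the triple. The action on the variety $U$ of Lemma \ref{lem:pi1}(2) is faithful. With $y=\la A$, Proposition \ref{prop:construction} for $r_2\times r'$ gives
\[
0=\sum_Hn_H\,y^{|S/H|-3}=(y^2-2y-1+2)^2=(y-1)^4.
\]

Now take any $\pi\in\Pi$, realized by a variety $X$ of positive dimension, and set $x=\la\pi$ and $y=\la{\pi^\ab}$. By Lemma \ref{lem:pi1}(1), a smooth projective model $X'$ of $\Sym^2X$ has fundamental group $\pi^\ab$, so $y$ is defined. Apply Proposition \ref{prop:construction} to $X^G$ and to $(X')^G$, where $G$ permutes the factors by translation. For either of our two integral relations we obtain
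\begin{equation}\label{eq:regular}
x^{|G|}+\sum_{H\neq1}n_H\,y^{|G|/|H|}=0,\qquad y^{|G|}+\sum_{H\neq1}n_H\,y^{|G|/|H|}=0.
\end{equation}
Hence $x^{24}=y^{24}$ and $x^{1225}=y^{1225}$. Since $y$ is invertible and the exponents are coprime, $x=y$.

For $r_2\times r'$, the second identity in \eqref{eq:regular} reads $P(y)=0$, where $P(z)=\sum_Hn_Hz^{24/|H|}$. By \eqref{eq:moments} we have $P(1)=P'(1)=0$ and $P''(1)=96$. As $y-1$ is nilpotent, $P(y)$ is the product of $(y-1)^2$ and a unit. Thus $(\la A-1)^2=0$ for every abelian $A\in\Pi$. Applying this to $A$, $A'$ and $A\times A'$ gives $2(\la A-1)(\la{A'}-1)=0$, that is,
\[
\la{A\times A'}-1=(\la A-1)+(\la{A'}-1).
\]
Consequently $\QQ[\Pi]/\bfr$ is spanned by $1$, by $\la{\ZZ^2}-1$ and by the elements $\la{\ZZ/q}-1$ for prime powers $q>1$. Their images under $\epsilon'$ are linearly independent, so $\ker\epsilon'=\bfr$.
\end{proof}

\subsection{The answer to the question of Kuznetsov and Shinder}
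We can now assemble the three propositions of this section.

\begin{theorem}[Theorem \ref{thm:intro}]\label{thm:body}
Let $k$ be a field of characteristic zero and $K=K_0(\Var_k)$. Let $I$ be the kernel of $K\to K[\LL^{-1}]$, and let $J$ be the ideal generated by the differences of $\LL$-equivalent smooth projective varieties.
\begin{enumerate}
\item For any finite, possibly empty, list $\beta_1,\dots,\beta_n\in I$, the annihilator of $\LL$ is not contained in the radical of $J+(\LL,\beta_1,\dots,\beta_n)$. In particular $J\neq I$, and the ideal $I/J$ is not finitely generated.
\item For $k$ algebraically closed, an invariant which depends only on $h^{0,1}(X),\dots,h^{0,m}(X)$ extends to $K[\LL^{-1}]$ if and only if it equals $a_0+\sum_{s=1}^m a_sh^{0,s}(X)$ for some $a_s\in\QQ$.
\item For $k=\CC$, an invariant which depends only on $\pi_1(X)$ extends to $K[\LL^{-1}]$ if and only if it equals $a+\lambda(H_1(X,\ZZ))$, where $a\in\QQ$ and $\lambda$ is additive under direct sums.
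\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:notgenerated}. An invariant as in (2) is the composition of $\mu$ with a linear form on $R$, and it extends exactly when this form kills $\mu(I)$. By Proposition \ref{prop:hodge}, this means that the form factors through $\epsilon$. Part (3) follows in the same way from Proposition \ref{prop:pi1}.
\end{proof}

\begin{remark}
The measures $\mu$ and $\nu$ do not distinguish $\Ann(\LL)$ from $I$ after taking $\QQ$-spans. We do not know whether these two ideals are equal, and we do not determine a set of generators of $I$.
\end{remark}

\section{Relation with Cremona transformations}\label{sec:cremona}

Lin and Shinder conjecture that the values of their invariant on the Cremona group of $\PP^4_\CC$ are generated by the differences $[\PP^1\times X]-[\PP^1\times Y]$, where $X$ and $Y$ are derived equivalent surfaces with nef canonical class \cite[Conjecture 1.5]{LS2}. Our construction says nothing about dimension four. It does show that no description by pairs is possible in large dimension, even modulo stable birationality.

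\begin{proposition}
For every $n\geq100$ there is a birational self-map $\phi$ of $\PP^n_\CC$ such that $c(\phi)$ does not lie in the ideal of $K/(\LL)$ generated by the differences of derived equivalent, or $\LL$-equivalent, smooth projective varieties.
\end{proposition}

\begin{proof}
In Section \ref{subsec:example} the quotient $U/G$ is $\PP^1\times\PP^1\times\PP^2$. The sets $S_\pm$ given by Lemma \ref{lem:integral} have $2\cdot6\cdot8=96$ elements. The variety $W_-$ in the proof of Proposition \ref{prop:construction} is therefore rational of dimension $100$. Taking the product with the identity of $\AA^{n-100}$, we get a Cremona transformation $\phi$ of $\PP^n$ for which $c(\phi)$ is the product in \eqref{eq:example}.

For $m=1$ we have $\mu(c(\phi))=(x_1-1)^4\neq0$. On the other hand $\mu$ kills the differences in the statement, because $h^{0,1}$ is preserved by derived equivalence \cite{PS} and by $\LL$-equivalence (Lemma \ref{lem:upper}).
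\end{proof}

\appendix

\section{Permutation module computations}

Here we check that the two relations used above are integral. The first lemma isolates the argument of Ganz, as given in \cite[Lemma 2.1]{BL}, where it is applied to $r_p\times r_q$.

\begin{lemma}\label{lem:coprime}
Let $p\neq q$ be primes. Let $P,Q$ be $\ZZ[G_1]$-lattices which become isomorphic after inverting $p$, and let $M,N$ be $\ZZ[G_2]$-lattices which become isomorphic after inverting $q$. Then there is an isomorphism of $\ZZ[G_1\times G_2]$-modules
\[
(P\otimes M)\oplus(Q\otimes N)\simeq(P\otimes N)\oplus(Q\otimes M).
\]
\end{lemma}

\begin{proof}
Clearing denominators, we find equivariant maps $f:P\to Q$ and $f':Q\to P$ whose two compositions are multiplication by $p^a$. Similarly we find $g:M\to N$ and $g':N\to M$ with compositions $q^b$. Choose integers $i,j$ with $ip^a+jq^b=1$, and let each map act on its own tensor factor. Maps on different factors commute, so
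\[
(\xi,\eta)\longmapsto(g\xi+if'\eta,\ f\xi-jg'\eta)
\qquad\text{and}\qquad
(\xi,\eta)\longmapsto(jg'\xi+if'\eta,\ f\xi-g\eta)
\]
are inverse to each other.
\end{proof}

\begin{lemma}\label{lem:integral}
The products $r_2\times r'$ and $r_5\times r_7$ are integral relations.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:coprime}, it suffices to show that the permutation modules of the positive and negative parts of $r_p$ are isomorphic over $\ZZ[1/p]$, and those of $r'$ over $\ZZ[1/3]$. We write $e_H$ for the idempotent which averages over a subgroup $H$.

Let $\Lambda=\ZZ[1/p]$ and $V=V_p$. In $\Lambda[V]$ one has $\sum_\ell e_\ell=1+p\,e_V$, and $e_\ell e_{\ell'}=e_V$ for $\ell\neq\ell'$. Hence $e_V$ and the $e_\ell-e_V$ are orthogonal idempotents with sum one. Setting $M_\ell=\Lambda[V](e_\ell-e_V)$, we get
\[
\Lambda[V]\simeq\Lambda\oplus\bigoplus_\ell M_\ell,\qquad\Lambda[V/\ell]\simeq\Lambda\oplus M_\ell.
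\]
Therefore $\Lambda[V]\oplus\Lambda^p\simeq\bigoplus_\ell\Lambda[V/\ell]$.

Now let $\Lambda=\ZZ[1/3]$. We compare $\Lambda[\Sf_3]\oplus\Lambda^2$ with $\Lambda[\Sf_3/C_2]^2\oplus\Lambda[\Sf_3/C_3]$ by means of the central idempotent $e=e_{C_3}$. In both modules the image of $e$ is $\Lambda[\Sf_3/C_3]\oplus\Lambda^2$. In both, the image of $1-e$ is a torsion-free module of rank two over $\Lambda[\omega]$, where $\omega^2+\omega+1=0$, and $C_2$ acts on it semilinearly. Since $3$ is invertible, $\Lambda\subset\Lambda[\omega]$ is an \'etale Galois extension. By Galois descent each of these two images is obtained by extension of scalars from its $C_2$-invariants. The invariants are free of rank two over the principal ideal domain $\Lambda$, so the two images are isomorphic.
\end{proof}

\end{document}
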